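# A short proof that lamellae minimize the Ohta–Kawasaki and Yukawa energies in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reggiani proved that periodic lamellae of optimal width, when they fit the domain, are the only minimizers of the symmetric sharp-interface Ohta–Kawasaki and Yukawa energies in dimensions $2\le d\le7$. We give a short proof by a different method, valid in every dimension. We test the perimeter against a truncation of the gradient of the potential, and control the error by Bochner's identity. The same computation gives the equality cases.

## 1. The result

Let $d\ge1$, $\lambda\ge0$ and $h>0$. Let $\Omega$ be a flat torus $T=\mathbb R^d/\Lambda$ or the cube $Q_L=(0,L)^d$. A function $u\in BV(\Omega;\{-1,1\})$ is *admissible* if $\lambda>0$, or if $\lambda=0$ and $\int_\Omega u=0$. Its *potential* is the weak solution $w\in H^1(\Omega)$ of
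$$-\Delta w+\lambda^2w=u,$$
with zero-flux Neumann conditions when $\Omega=Q_L$. For $\lambda=0$ the additive constant in $w$ plays no role. Put
$$j=\frac{\sinh\lambda h-\lambda h}{\lambda^3(1+\cosh\lambda h)},\qquad \sigma=\frac{\cosh\lambda h-1}{\lambda^2(1+\cosh\lambda h)},$$
with $j=h^3/12$ and $\sigma=h^2/4$ when $\lambda=0$. The energy is
$$E(u)=j\,|Du|(\Omega)+\int_\Omega uw=j\,|Du|(\Omega)+\int_\Omega\big(|\nabla w|^2+\lambda^2w^2\big).$$
The energy $\mathcal E_{\lambda,J,\gamma}$ of [R], with $J=\gamma j$, is $\gamma E$. A *lamella of width $h$* is a function $\operatorname{sign}\cos(\pi\,x\cdot\nu/h+\theta)$ with $|\nu|=1$ and $\theta\in\mathbb R$.

**Theorem.** *In every dimension, every admissible $u$ satisfies*
$$E(u)\ge\sigma|\Omega|.$$

*(i) On a torus, equality holds if and only if $u$ is a lamella of width $h$. On $\mathbb R^d/(L\mathbb Z)^d$ these are the functions*
$$\operatorname{sign}\cos\Big(\frac{2\pi}{L}\,a\cdot x+\theta\Big),\qquad a\in\mathbb Z^d,\quad |a|=\frac L{2h},\quad\theta\in\mathbb R .$$

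*(ii) On $Q_L$, equality holds if and only if $L/h$ is an integer and $u=\pm\operatorname{sign}\cos(\pi x_i/h)$ for some $i\in\{1,\dots,d\}$.*

*Whenever such functions exist, they are therefore exactly the global minimizers.*

### Previous results

Periodicity for related one-dimensional problems goes back to Müller [M]. In higher dimensions, Alberti, Choksi and Otto [ACO] proved that the energy of minimizers is uniformly distributed. Global minimality of lamellae was shown on the two-torus for weak interaction [ST] and in thin domains [MS]. Daneri and Runa [DR] proved it near the critical parameter for isotropic kernels with fast power decay.

The best previous result is due to Reggiani [R, Theorems 3.1 and 3.2]. It is the Theorem above for $2\le d\le7$, on cubic tori and cubes. To our knowledge his is the only earlier proof. It has three main parts:

1. Radial comparison kernels with a prescribed Fourier transform are constructed dimension by dimension.
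2. For $d=6,7$ these kernels are distributions. Pairing them with the translation defect of $u$ requires monotonicity and $C^1$ regularity of the spherical mean of that defect.
3. The equality cases use $BV$ slicing and a characterization of half-spaces based on the Blaschke–Petkantschin formula.

The case $d\ge8$ is left open in [R, Appendix A].

### What is new

The proof below uses none of these three parts. Its one multidimensional estimate is Lemma 1, an integration by parts. For $\lambda=0$ the lower bound follows from that lemma in two lines. For general $\lambda$ one also completes a square. The remainder term says that in the equality case $\nabla w$ has locally constant direction, which gives the classification. The dimension never enters, so the argument also settles $d\ge8$.

The tools are classical. Bochner-type identities on superlevel sets of $|\nabla w|$ are used in elliptic regularity theory, for example by Cianchi and Maz'ya [CM]. Our remainder is a weighted form of the Sternberg–Zumbrun quantity $|D^2w|^2-|\nabla|\nabla w||^2$ [SZ], whose vanishing is a known route to one-dimensional symmetry [FSV]. The reduction of (ii) to (i) by reflection is the same as in [R].

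### Standard facts

Until Section 6 we work on a torus $T$. We use the following.

* Since $u$ is bounded, $w\in W^{2,q}(T)$ for all $q<\infty$ [GT, Chapter 9]. In particular $w\in H^2(T)\cap C^1(T)$.
* Sobolev functions obey the chain rule, and the derivative of a Sobolev function vanishes a.e. on its zero set [GT, §7.4].
* For every continuous vector field $X\in H^1(T;\mathbb R^d)$, mollification of $X$ gives
$$-\int_T u\operatorname{div}X=\int_T X\cdot dDu\le\int_T|X|\,d|Du|.\tag{1}$$

## 2. The key inequality

Let $p=|\nabla w|$. On the open set $G=\{p>0\}$ define
$$n=\frac{\nabla w}{p},\qquad \kappa=\operatorname{div}n .$$
Then $n\in H^1_{\rm loc}(G)$ and
$$Dn=\frac1p\,P\,D^2w,\qquad\text{where } P=I-n\otimes n.\tag{2}$$
Outside $G$ we set $n$, $Dn$ and $\kappa$ equal to zero. Matrices carry the Hilbert–Schmidt norm.

**Lemma 1.** *For every $s>0$,*
$$\int_{\{p>s\}}\kappa\,\Delta w\ \ge\ \int_{\{p>s\}}\Big(s\kappa^2+(p-s)|Dn|^2\Big).\tag{3}$$

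*Proof.* The field $Y=(p-s)_+\,n$ belongs to $H^1$ and has compact support in $G$. It satisfies Bochner's identity
$$\int_G\operatorname{div}n\,\operatorname{div}Y=\int_G\operatorname{tr}(Dn\,DY).$$
Indeed, for smooth $Y$ with compact support in $G$, both sides equal $-\int n\cdot\nabla\operatorname{div}Y$. The general case follows by mollifying $Y$.

Now $Y=\nabla w-sn$ on $\{p>s\}$, and $DY=0$ a.e. elsewhere. Hence
$$\int_{\{p>s\}}\kappa\,(\Delta w-s\kappa)=\int_{\{p>s\}}\Big(\operatorname{tr}(Dn\,D^2w)-s\operatorname{tr}(Dn\,Dn)\Big).$$
Since $P$ is an orthogonal projection and $D^2w$ is symmetric, (2) gives
$$\operatorname{tr}(Dn\,D^2w)=\frac1p|PD^2w|^2=p|Dn|^2.$$
Finally, $\operatorname{tr}(Dn\,Dn)\le|Dn|^2$ by Cauchy–Schwarz. ∎

**The lower bound for $\lambda=0$.** This case is covered again in Section 4, but it shows the idea most clearly. Apply (1) to the truncated field $X=\min\{p,s\}\,n=\nabla w-Y$. Since $\Delta w=-u$ and $u^2=1$, Lemma 1 gives
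$$s\,|Du|(T)\ \ge\ \int_T\Delta w\operatorname{div}X\ =\ |\{p\le s\}|+s\int_{\{p>s\}}\kappa\,\Delta w\ \ge\ |\{p\le s\}|.$$
Therefore
$$\int_Tp^2=\int_0^\infty2s\,|\{p>s\}|\,ds\ \ge\ \int_0^{h/2}2s\big(|T|-s|Du|(T)\big)\,ds=\frac{h^2}4|T|-\frac{h^3}{12}|Du|(T).$$
This is $E(u)\ge\sigma|T|$.

To treat all $\lambda\ge0$ at once, we replace $\min\{p,s\}$ by a function $g(p)$ read off from the lamella.

## 3. One layer

Let $\phi$ solve $-\phi''+\lambda^2\phi=1$ on $[-h/2,h/2]$ with $\phi(\pm h/2)=0$. Explicitly,
$$\phi(t)=\frac1{\lambda^2}\Big(1-\frac{\cosh\lambda t}{\cosh(\lambda h/2)}\Big)\quad(\lambda>0),\qquad \phi(t)=\frac{h^2}8-\frac{t^2}2\quad(\lambda=0).$$
The function $\phi$ is even and $\phi''<0$. Its slope decreases from $\tau$ to $-\tau$, where $\tau=\lambda^{-1}\tanh(\lambda h/2)$, or $\tau=h/2$ if $\lambda=0$. Direct computation gives
$$\tau^2=\sigma,\qquad \int_{-h/2}^{h/2}\phi'^2=j .$$

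We express the height of $\phi$ as a function of its slope. Define $W$ on $[0,\tau]$ by $W(|\phi'(t)|)=\phi(t)$, and let $W=0$ on $[\tau,\infty)$. For $s\ge0$ put
$$\rho(s)=1-\lambda^2W(s),\qquad g(s)=2\int_0^sW,\qquad m(s)=\frac{g(s)-sg'(s)}{\rho(s)} .$$

**Lemma 2.**

*(a) $-\phi''=\rho(|\phi'|)$, and $\rho\ge\rho(0)>0$.*

*(b) $s^2+2W(s)-\lambda^2W(s)^2=\max\{\sigma,s^2\}$.*

*(c) $0\le g<j$ on $[0,\tau)$, and $g=j$ on $[\tau,\infty)$.*

*(d) $m$ is Lipschitz, $m(0)=0$ and $\lambda^2m(s)\le2s$. Moreover $m'>0$ on $(0,\tau)$ and $m'=0$ on $(\tau,\infty)$.*

*Proof.* (a) The first claim is the equation for $\phi$. The second holds because $W$ is nonincreasing and $\rho(0)=-\phi''(0)$.

(b) The quantity $\phi'^2+2\phi-\lambda^2\phi^2$ has derivative zero and equals $\tau^2=\sigma$ at $h/2$. This covers $s\le\tau$. For $s>\tau$ we have $W=0$.

(c) We have $W>0$ on $[0,\tau)$. The substitution $s=\phi'(t)$ gives
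$$g(\tau)=\int_{-\tau}^\tau W(|s|)\,ds=-\int_{-h/2}^{h/2}\phi\,\phi''=\int_{-h/2}^{h/2}\phi'^2=j.$$

(d) Differentiating (b) gives $W'=-s/\rho$ on $(0,\tau)$. Hence $W$ and $m$ are Lipschitz, and both are constant on $[\tau,\infty)$. From $\rho m=g-2sW$ we get $m(0)=0$ and
$$\rho\,(2s-\lambda^2m)=2s-\lambda^2g=2\int_0^s\rho>0\qquad(s>0).$$
Differentiating $\rho m=g-2sW$ gives $\rho m'=-W'\,(2s-\lambda^2m)$, which is positive on $(0,\tau)$. ∎

## 4. The lower bound on a torus

In integrals over $T$ and in pointwise formulas on $T$, the functions $W,\rho,g,m$ are evaluated at $p(x)$. Set
$$X=g(p)\,n,\qquad z=w-uW(p).$$

We have $X=F(\nabla w)$ with $F(\xi)=g(|\xi|)\,\xi/|\xi|$ and $F(0)=0$. Since $g\in C^1$ and $g(0)=0$, the map $F$ is $C^1$, with $DF(0)=g'(0)I$. So $X$ is continuous and belongs to $H^1$. On $G$ we have $DF(\nabla w)=g'I+(g/p-g')P$. By the chain rule and (2),
$$\operatorname{div}X=g'\Delta w+(g-pg')\kappa=2W\Delta w+\rho m\kappa\qquad\text{a.e. in }T.$$

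Since $u^2=1$, the equation for $w$ can be written in the two forms
$$-u\Delta w=1-\lambda^2uw,\qquad -u\rho=\Delta w-\lambda^2z.\tag{4}$$
Using these and then Lemma 2(b), we obtain
$$
\begin{aligned}
p^2+\lambda^2w^2-u\operatorname{div}X
&=p^2+\lambda^2w^2+2W(1-\lambda^2uw)+m\kappa\,(\Delta w-\lambda^2z)\\
&=\max\{\sigma,p^2\}+\lambda^2z^2-\lambda^2z\,m\kappa+m\kappa\,\Delta w .
\end{aligned}\tag{5}
$$

To estimate the last term, multiply (3) by $m'(s)\ge0$ and integrate over $s>0$. Fubini's theorem applies, because $m(p)\le Cp$ and (2) give $|m\kappa|\le C'|D^2w|\in L^2$. By Lemma 2(d), for every $r>0$,
$$\int_0^rs\,m'(s)\,ds\ge\frac{\lambda^2}2\int_0^rmm'=\frac{\lambda^2}4m(r)^2,\qquad M(r):=\int_0^r(r-s)\,m'(s)\,ds>0 .$$
With $M(0)=0$, it follows that
$$\int_Tm\kappa\,\Delta w\ \ge\ \int_T\Big(\frac{\lambda^2}4m^2\kappa^2+M(p)|Dn|^2\Big).$$
The first term on the right completes the square in (5). Integrating (5) and applying (1) with $|X|=g(p)$, we conclude that
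$$E(u)-\sigma|T|\ \ge\ \int_T\big(j-g(p)\big)\,d|Du|+\int_T\Big[(p^2-\sigma)_++\lambda^2\big(z-\tfrac12m\kappa\big)^2+M(p)|Dn|^2\Big].\tag{6}$$
Every term on the right is nonnegative. This proves $E(u)\ge\sigma|T|$.

## 5. Equality on a torus

Suppose $E(u)=\sigma|T|$, and lift all functions to $\mathbb R^d$. All four terms on the right of (6) vanish. This has three consequences.

* By the last term, $n$ is locally constant on $G$. In particular $\kappa=0$.
* The third term then gives $\lambda^2z=0$. By (4), $-\Delta w=u\rho(p)$ a.e. In particular $G\neq\emptyset$.
* By the second term and continuity, $p\le\tau$ everywhere. By the first term and Lemma 2(c), $p=\tau$ holds $|Du|$-a.e.

**The potential is one-dimensional.** Let $x_0\in G$ and $\xi=\nabla w(x_0)$. Let $H$ be the hyperplane through $x_0$ orthogonal to $\xi$. The set $\{x\in H:\nabla w(x)=\xi\}$ is closed. It is also open in $H$: on a small ball around any of its points $n=\xi/|\xi|$, so there $w$ is a function of $x\cdot\xi$. Hence $\nabla w=\xi$ on all of $H$.

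If $\nabla w$ took two nonparallel values, the two corresponding hyperplanes would meet, and $\nabla w$ would take both values at one point. So $\nabla w$ is everywhere parallel to one unit vector $\nu$. Thus $w$, and with it $u=-\Delta w+\lambda^2w$, is a function of $t=x\cdot\nu$.

**The layers have width $h$.** As a function of $t$, $u$ lies in $BV_{\rm loc}(\mathbb R;\{-1,1\})$, so its jumps are locally finite. We know that
$$-w''=u\,\rho(|w'|),\qquad |w'|\le\tau,\qquad |w'|=\tau\ \text{ at every jump of }u .$$
On a maximal interval where $u$ is constant, $w'$ is strictly monotone and $|w''|\ge\rho(0)>0$. The interval is therefore bounded, and across it $w'$ runs from $\pm\tau$ to $\mp\tau$. Its length is
$$\int_{-\tau}^{\tau}\frac{ds}{\rho(|s|)}=h,$$
by the substitution $s=\phi'(t)$ and Lemma 2(a). So $u$ is a lamella of width $h$.

**Lamellae attain the bound.** Let $u$ be a lamella of width $h$ on $T$. It has mean zero, since $u(x+h\nu)=-u(x)$. Define $w(x)=u(x)\,\phi(\delta(x))$, where $\delta(x)$ is the distance from $x$ to the mid-plane of its layer. This function is periodic and $C^1$ across the interfaces, so it is the potential of $u$.

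For this potential $p\le\tau$, $z=0$ and $\kappa=0$. Thus (5) reads $p^2+\lambda^2w^2-u\operatorname{div}X=\sigma$. On the interfaces, $X$ is $j$ times the unit normal pointing into $\{u=1\}$. Hence $-\int_Tu\operatorname{div}X=j|Du|(T)$, and integration gives $E(u)=\sigma|T|$.

Finally, a lamella of width $h$ with normal $\nu$ is $(L\mathbb Z)^d$-periodic exactly when $L\nu\in2h\mathbb Z^d$. Setting $a=L\nu/(2h)$ completes the proof of (i).

## 6. The Neumann case

Let $u$ be admissible on $Q_L$. Extend it evenly in each coordinate to a function $U$ on $T=\mathbb R^d/(2L\mathbb Z)^d$. The traces of $U$ on the two sides of each mirror agree, so the mirrors carry no variation [AFP, §3.7]. Thus $U$ is admissible and $|DU|(T)=2^d|Du|(Q_L)$.

By uniqueness, the potential of $U$ is even in each coordinate. Testing its equation with even extensions of functions in $H^1(Q_L)$ shows that its restriction to $Q_L$ is the Neumann potential of $u$. Therefore
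$$2^dE(u)=E(U)\ge\sigma(2L)^d,$$
with equality exactly when $U$ is a lamella of width $h$.

If a lamella is even in every coordinate, its normal line is invariant under all coordinate reflections. That line is therefore a coordinate axis, say the $i$-th. Evenness in $x_i$ then makes $\{x_i=0\}$ the mid-plane of a layer. So the even lamellae of width $h$ are exactly the functions $\pm\operatorname{sign}\cos(\pi x_i/h)$. They are $2L$-periodic if and only if $L/h$ is an integer. This proves (ii) and the Theorem. ∎

## References

[ACO] G. Alberti, R. Choksi, F. Otto, *Uniform energy distribution for an isoperimetric problem with long-range interactions*, J. Amer. Math. Soc. 22 (2009), 569–605.

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[CM] A. Cianchi, V. Maz'ya, *Global boundedness of the gradient for a class of nonlinear elliptic systems*, Arch. Ration. Mech. Anal. 212 (2014), 129–177; arXiv:1212.5773.

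[DR] S. Daneri, E. Runa, *A rigorous approach to pattern formation for isotropic isoperimetric problems with competing nonlocal interactions*, arXiv:2406.13773.

[FSV] A. Farina, B. Sciunzi, E. Valdinoci, *Bernstein and De Giorgi type problems: new results via a geometric approach*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 741–791.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[M] S. Müller, *Singular perturbations as a selection criterion for periodic minimizing sequences*, Calc. Var. Partial Differential Equations 1 (1993), 169–204.

[MS] M. Morini, P. Sternberg, *Cascade of minimizers for a nonlocal isoperimetric problem in thin domains*, SIAM J. Math. Anal. 46 (2014), 2033–2051.

[R] D. Reggiani, *Global minimality of lamellae for isotropic Ohta–Kawasaki and Yukawa energies*, arXiv:2610.08485 (2026).

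[ST] P. Sternberg, I. Topaloglu, *On the global minimizers of a nonlocal isoperimetric problem in two dimensions*, Interfaces Free Bound. 13 (2011), 155–169.

[SZ] P. Sternberg, K. Zumbrun, *Connectivity of phase boundaries in strictly convex domains*, Arch. Ration. Mech. Anal. 141 (1998), 375–400.
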